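\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\proof}{\smallskip\noindent{\em Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf Semiclassical collapse of the level curvature distribution\\
in ergodic and mixed quantum billiards}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Li and Robnik argued that the normalized level curvature need not have a
universal distribution in ergodic billiards, even in the semiclassical limit.
Their reason, its dependence on the parametrization, was later removed by
Leboeuf and Sieber. We prove the non-universality in a form that no change of
parameter can repair. We construct an ergodic dispersing billiard, with no
symmetry and countably many walls, whose curvature distribution tends to a
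delta function. This holds in every smooth parametrization and also for the
invariant curvature. We prove the same limit for Bunimovich's mushroom, which
disproves the Berry-Robnik type formula with a GOE chaotic part proposed for
mixed systems. Both results rest on a virial inequality that bounds the mean
absolute curvature of a billiard by a classical variance. The limits hold in
measure with respect to the shape parameter, and no statistical hypothesis
about the spectrum is used.

\section{Introduction}

This paper concerns the response of the highly excited levels of a billiard to
a change of its shape. Percival (1973) suggested that second differences of the
levels with respect to a parameter $\lambda$ distinguish chaotic from regular
motion. Let $x_n(\lambda)$ be the unfolded levels, $v_n=x_n'$ their velocities
and $K_n=x_n''$ their curvatures, and let $\av{\cdot}$ be the average over a
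stretch of consecutive levels. With time reversal symmetry, the normalized
curvature and its random matrix distribution are
\begin{equation}
k_n=\frac{K_n}{\pi\av{v^2}},\qquad
P_{\rm GOE}(k)=\frac{1}{2(1+k^2)^{3/2}},
\label{goe}
\end{equation}
so that the predicted mean of $|k|$ is 1. The tail was found by Gaspard
{\em et al} (1990). The whole formula was conjectured by Zakrzewski and Delande
(1993) and derived for random matrices by von Oppen (1994, 1995) and by Fyodorov
and Sommers (1995).

Li and Robnik (1996) tested (\ref{goe}) numerically in the Robnik billiard and
made two proposals. The first was that ergodic systems have no universal
curvature distribution, not even semiclassically, because passing to a new
parameter $\mu(\lambda)$ replaces $k_n$ by
\begin{equation}
k_n-\frac{v_n}{\pi\av{v^2}}\,\frac{\mu''}{\mu'} .
\label{repar}
\end{equation}
The second was that mixed systems obey a formula in the manner of Berry and
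Robnik (1984). With (\ref{goe}) as the model for the chaotic levels it reads
\begin{equation}
P(k)=\rho_1\delta(k)+\rho_2P_{\rm GOE}(k),
\label{mixed}
\end{equation}
where $\rho_1$ and $\rho_2$ are the regular and chaotic fractions of phase space.

Leboeuf and Sieber (1999) answered the first proposal with the invariant
curvature
\begin{equation}
k_n^*=k_n-\frac{v_n\av{vK}}{\pi\av{v^2}^2}.
\label{inv}
\end{equation}
It brought the worst case of Li and Robnik much closer to (\ref{goe}), and they
expected it to be universal in generic chaotic systems, where the velocities are
Gaussian. Moreover, the correction in (\ref{repar}) has root mean square
$O(\av{v^2}^{-1/2})$, so it disappears whenever $\av{v^2}\to\infty$. The argument
for semiclassical non-universality therefore does not stand. What remains is
numerical evidence that bouncing ball states distort the distribution
(Zakrzewski and Delande 1993), in particular by inflating $\av{v^2}$ (Sieber
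{\em et al} 1995). For mixed systems there are classical estimates of $\av{v^2}$
(Lakshminarayan {\em et al} 1999) and a random matrix model of two uncoupled
components (Erg\"un and Fyodorov 2003). To our knowledge the limiting curvature
distribution has not been proved for any non-integrable billiard.

We determine it here for an ergodic billiard and for a mixed one, and in both it
is $\delta(k)$. The mechanism, a minority of fast levels, is the one seen by
Sieber {\em et al}. The difficulty is to bound the curvature of all the other
levels, because the perturbation series contains level spacings in its
denominators and no lower bound on them is known. In section 2 we overcome this
with a virial inequality and a stability lemma. In section 3 we bound the mean
curvature of a general billiard (Theorem 1) and construct the ergodic example
(Theorem 2). In section 4 we treat the mushroom (Theorem 3), and in section 5 we
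discuss what remains open.

\section{The billiard systems, the level flow and the method}

Let $X$ be a smooth compactly supported vector field such that
$\Phi_\lambda={\rm id}+\lambda X$ is a diffeomorphism of the plane for $\lambda$
near a compact interval $J$. A bounded open set $\Omega$ gives the family
$\Omega_\lambda=\Phi_\lambda(\Omega)$, with area $A(\lambda)$ and Dirichlet levels
$E_1\le E_2\le\dots$. We unfold by $x_n=AE_n/4\pi$. We fix $\tau\in(1,2]$, and
$\av{\cdot}$ is the average over $N<n\le\tau N$ at fixed $\lambda$. We also fix
a compact interval $J_0$ in the interior of $J$. A quantity tends to zero
{\em in measure} if, for each $\epsilon>0$, the set of $\lambda\in J_0$ where it
exceeds $\epsilon$ has length tending to zero as $N\to\infty$.

\head{Equations of motion.}
Fix discs ${\cal D}_0\subset\Omega\subset{\cal D}_1$, with $X$ supported in
${\cal D}_1$. The unitary map
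$\psi\mapsto(\det D\Phi_\lambda)^{1/2}\psi\circ\Phi_\lambda$ turns the Dirichlet
integral into a form $Q_\lambda$ on $H^1_0({\cal D}_1)$. It is holomorphic in
$\lambda$ near $J$, and $|Q'|+|Q''|\le CQ$. We shall need its restriction to any
closed subspace $W$, independent of $\lambda$, with
$H^1_0({\cal D}_0)\subset W\subset H^1_0({\cal D}_1)$. We call this a
{\em subspace problem}, with operator $H_W(\lambda)$, levels $E_n$ and real
eigenfunctions $\psi_n$. The billiard itself is the case $W=H^1_0(\Omega)$. The
constants $c,C>0$ below never depend on $W$ or $N$. By the min-max principle
\begin{equation}
cn\le E_n\le Cn,\qquad |E_n'|\le CE_n .
\label{crude}
\end{equation}
Analytic perturbation theory (Kato 1976, chapter VII) shows that each $E_n$ is
analytic on $J$ except at finitely many crossings, where it may have a kink.

Given a smooth positive reference area $V(\lambda)$, put
\[
u_n=\log\frac{VE_n}{4\pi},\qquad
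B_{nm}=\frac{Q'(\psi_n,\psi_m)}{\sqrt{E_nE_m}}+\frac{V'}{V}\,\delta_{nm}.
\]
The matrix $B$ has operator norm at most $C$, so its rows are bounded in $\ell^2$.
Away from crossings, $B_{nm}=0$ if $n\ne m$ and $E_n=E_m$, and such terms are
omitted from all sums. Second order perturbation theory gives
$u_n''=O(1)+2\sum_{m\ne n}B_{nm}^2E_m/(E_n-E_m)$. Since $1/(e^s-1)-1/s$ is
bounded, we obtain
\begin{equation}
u_n'=B_{nn},\qquad
u_n''=r_n+2\sum_{m\ne n}\frac{B_{nm}^2}{u_n-u_m},\qquad |r_n|\le C .
\label{motion}
\end{equation}
These are the equations of the level gas of Pechukas (1983) and Yukawa (1985),
with a bounded external force.

\head{Semiclassical input.}
Now let $\Omega$ be piecewise smooth, with finitely many walls. An orbit segment
is {\em regular} if it meets the boundary only transversally and away from the
corners. Almost every orbit is regular for all time (Zelditch and Zworski 1996).
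Let $g_z$ be the normalized Gaussian packet of width $\sqrt h$ centred at
$z=(q,p)$, and let $z(t)$ be the orbit of the Hamiltonian $|p|^2$. We use the
standard construction of reflected Gaussian beams (Ralston 1982). If the orbit is
regular for $|t|\le T$, there is a function $\beta(t)$, vanishing on the boundary
and supported arbitrarily near the orbit, with
\[
\beta(0)=g_z+O(h^\infty),\qquad
ih\partial_t\beta=-h^2\Delta\beta+O(h^\infty).
\]
It is a packet concentrated at $z(t)$, or near a reflection the sum of the
incident and reflected packets. The estimates are uniform on compact sets of
such $z$.

Let $\Gamma_\lambda\subset\Omega_\lambda\times S^1$ be an open set of volume
$2\pi V(\lambda)$, invariant up to a null set. Suppose that for almost every
$\lambda$ its periodic orbits have measure zero. The classical counterpart of
$B$ is
\begin{equation}
b(q,p)=\frac{V'}{V}-2\,\frac{p\cdot DY(q)\,p}{|p|^2},\qquad
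Y=X\circ\Phi_\lambda^{-1}.
\label{symbol}
\end{equation}
Let $\sigma^2(\lambda)$ be the mean over $\Gamma_\lambda$ of the square of the
infinite time average of $b$. If $\Gamma_\lambda$ is the whole phase space, then
$V=A$ and $b$ has mean zero, because $A'=\int{\rm div}\,Y$. For an ergodic
billiard, therefore, $\sigma=0$.

We consider a sequence of subspaces $W_N$. Put $h^2=V/4\pi N$ and $H=h^2H_{W_N}$,
regarded again as an operator in the deformed plane. Its eigenvalues are
$e_n=e^{u_n}/N$. We assume two properties, for some $\alpha\in[0,1/2]$.
\begin{itemize}
\item[(A)] For every $L$, $|Ne_n/n-1|\le\alpha+o(1)$, uniformly for
$N/L\le n\le LN$ and $\lambda\in J$.
\item[(B)] Each beam along a regular orbit segment over $\Gamma_\lambda$ can be
changed by $O(h^\infty)$ in $H^1$ so that it lies in the domain of $H$ and solves
$ih\partial_t\beta=H\beta+O(h^\infty)$. This holds uniformly on compact sets of
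initial points.
\end{itemize}
For the billiard itself they hold with $\alpha=0$. Indeed (A) is Weyl's law,
which is uniform in $\lambda$ by (\ref{crude}). We call a pair $n,m$ {\em near}
if $|u_n-u_m|<\delta/\sqrt N$, and {\em far} otherwise. Fix a smooth $w\ge0$ with
compact support in $(0,\infty)$.

\head{Lemma 1.} {\em For almost every $\lambda$ and every $\epsilon>0$ the
following hold.

(i) Fix $\delta>0$ and a compact subset of $(0,\infty)$. For large $N$, every open
interval $I$ in this set with $|I|\ge\delta/\sqrt N$ contains at least
$(1-\epsilon)N|I|$ of the $e_n$.

(ii) There is $\delta>0$ such that, for large $N$,}
\[
\frac1N\sum_{n,m\ {\rm near}}w(e_n)B_{nm}^2\le\sigma^2\!\int\! w+C\alpha+\epsilon .
\]

\proof Project the $g_z$ onto the Hilbert space of $H$. They then resolve its
identity with the measure $(2\pi h)^{-2}dz$. By (B) and Duhamel's formula,
$e^{-itH/h}g_z=\beta(t)+O(h^\infty)$. Note that $(2\pi h)^{-2}\pi V=N$.

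(i) By subdivision it suffices to treat $I=(e,e+\delta h)$ for arbitrary fixed
$\delta$. Choose an integrable $\chi\le1_{(0,\delta)}$ with
$\int\chi\ge(1-\epsilon)\delta$ and with Fourier transform supported in some
$[-T,T]$. Selberg's minorant will do (Vaaler 1985). Choose a smooth $a(z)$,
$0\le a\le1$, compactly supported on points over $\Gamma_\lambda$ whose orbits are
regular and do not close for $|t|\le T$. We can make $a=1$ on a fraction
$1-\epsilon$ of each energy shell concerned.

The spectral measures of the $g_z$, integrated against $(2\pi h)^{-2}a\,dz$, give
a positive measure dominated by the counting measure of the $e_n$. Hence the
number of levels in $I$ is at least
\[
(2\pi h)^{-2}\int a(z)\,\big(g_z,\chi((H-e)/h)\,g_z\big)\,dz .
\]
This involves $(g_z,e^{itH/h}g_z)$ only for $|t|\le T$. That overlap equals its
value for free motion in the plane up to $O(h^\infty)$: for short times the beam
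is free, and afterwards both overlaps are $O(h^\infty)$. For free motion the
expression is
\[
(2\pi h)^{-2}\int\chi\big((|p|^2-e)/h\big)\,a_h(p)\,dp,
\]
where $a_h$ is $\int a\,dq$ smoothed by a Gaussian of width $\sqrt h$. This is at
least $(1-\epsilon)^2Nh\delta\,(1+o(1))$. Since $\epsilon$ is arbitrary, (i)
follows.

(ii) Let $\tilde B=\zeta(H)B\zeta(H)$, where $\zeta$ is a smooth cutoff in
$(0,\infty)$ equal to 1 near the support of $w$. Let $\tilde B_T$ be the average
of $e^{itH/h}\tilde Be^{-itH/h}$ over $|t|\le T$. Averaging multiplies the matrix
elements by $\sin s/s$, with $s=T(e_n-e_m)/h$. If $\delta$ is small, given $T$,
the sum in (ii) is therefore at most $1+\epsilon$ times
\begin{equation}
{\rm Tr}\,\big(w(H)^{1/2}\tilde B_T^2\,w(H)^{1/2}\big)
=(2\pi h)^{-2}\int\|\tilde B_T\,w(H)^{1/2}g_z\|^2dz .
\label{trace}
\end{equation}
Between reflections $(H-|p|^2)\beta=o(1)$, and $h^2Q'$ acts on $\beta$ as a
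differential operator with principal symbol $-2p\cdot DYp$. Hence
$\tilde B\beta(t)=\zeta(|p|^2)^2\,b(z(t))\beta(t)+o(1)$ for almost every $t$. On a
compact set ${\cal K}$ of regular points over $\Gamma_\lambda$, the integrand of
(\ref{trace}) thus converges boundedly to $w(|p|^2)b_T(z)^2$, where $b_T$ is the
classical average of $b$ over $|t|\le T$.

Outside ${\cal K}$ the integrand is at most $C\|w(H)^{1/2}g_z\|^2$. The total
contribution of $\|w(H)^{1/2}g_z\|^2$ is ${\rm Tr}\,w(H)$, which by (A) is at most
$N(\int w+C\alpha+o(1))$. A large ${\cal K}$ accounts for
$N(\int w-\epsilon-o(1))$ of this. So the complement of ${\cal K}$ contributes at
most $CN(\alpha+\epsilon)$ to (\ref{trace}). Finally the mean of $b_T^2$ tends to
$\sigma^2$ as $T\to\infty$, by the mean ergodic theorem. Renaming $\epsilon$ gives
(ii). \done

\head{The virial inequality.}
The idea is to multiply (\ref{motion}) by the displacement of each level from
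its Weyl position. The singular pair terms then all have the same sign.

\head{Proposition 1.} {\em Assume (A) and (B). Let $w=1$ near $[\tau_0,\tau_1]$,
and let $\varphi\ge0$ be smooth and supported in the interior of $J$. With sums
over $\tau_0N<n\le\tau_1N$,
\begin{align}
\limsup_{N\to\infty}\frac1N\int\varphi\sum_n\frac{|u_n''|}{n}\,d\lambda
&\le2\int\! w\int\varphi\sigma^2d\lambda+C\alpha,\label{vir1}\\
\limsup_{N\to\infty}\frac1N\int\varphi\sum_n u_n'^{\,2}\,d\lambda
&\le\int\! w\int\varphi\sigma^2d\lambda+C\alpha.\label{vir2}
\end{align}
Here $C$ depends only on $X$, $J$, the two discs, $w$, $\varphi$ and the $C^2$
norm of $\log V$.}

\proof Inequality (\ref{vir2}) follows from the diagonal terms of Lemma 1(ii),
from (A) and from Fatou's lemma. For (\ref{vir1}) put
\[
f(t)=\int_0^t\frac{w(s)}{s}\,ds,\qquad f_n=f(n/N),\qquad F(u)=f(e^u/N),
\]
so that $F'(u_n)=w(e_n)$ and $F(\log n)=f_n$. Define
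\[
M_n=f_n-F(u_n),\qquad
\Psi(\lambda)=\sum_n\int_{\log n}^{u_n}\big(f_n-F(s)\big)\,ds .
\]
By (\ref{crude}) only indices $cN\le n\le CN$ contribute. By (A),
\begin{equation}
|\Psi|+\sum_n|M_n|\le(C\alpha+o(1))N .
\label{small}
\end{equation}
Let $F[u,u']$ be the divided difference of $F$, equal to $F'$ on the diagonal.
Away from crossings $\Psi''=\sum M_nu_n''-\sum F'(u_n)u_n'^{\,2}$. Inserting
(\ref{motion}) and symmetrizing gives
\begin{equation}
\Psi''=2\sum_{n<m}B_{nm}^2\,\frac{f_m-f_n}{u_m-u_n}
-\sum_{n,m}B_{nm}^2F[u_n,u_m]+\sum_nM_nr_n .
\label{identity}
\end{equation}
At a crossing the velocities of the levels concerned are rearranged from
decreasing to increasing order. Since $f_n$ is nondecreasing, $\Psi'$ can only
jump upwards. So the pointwise second derivative satisfies
\begin{equation}
\int\varphi\Psi''d\lambda\le\int\varphi''\Psi\,d\lambda\le(C\alpha+o(1))N .
\label{parts}
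\end{equation}

Fix $\lambda$ and $\epsilon$, and take $\delta$ from Lemma 1(ii). Let $\Pi$ be the
part of the first term of (\ref{identity}) that comes from near pairs. All its
summands are nonnegative. If $\tau_0N<n\le\tau_1N$, then $|f_m-f_n|\ge1/(n+1)$ for
every $m\ne n$. The far pairs contribute $O(\sqrt N/\delta)$ to each $u_n''$, and
each pair affects two levels. Hence
\begin{equation}
\sum_{\tau_0N<n\le\tau_1N}\frac{|u_n''|}{n+1}\le2\Pi+O(1+\sqrt N/\delta).
\label{force}
\end{equation}

Next consider a far pair $n<m$. Cut $(u_n,u_m)$ into open intervals with lengths
between $\delta/\sqrt N$ and $2\delta/\sqrt N$. Take one that meets the support of
$F'$, and let $I$ be the corresponding interval of values of $e^u/N$. By
Lemma 1(i) it contains at least $(1-\epsilon)N|I|$ levels $e_l$, all with
$n<l<m$. For each of them (A) gives
$f_l-f_{l-1}\ge(f'(e_l)-C\alpha-o(1))/N$. These increments add up to at least
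$\int_If'-C(\alpha+\epsilon)|I|$. Summing over the intervals,
\[
\frac{f_m-f_n}{u_m-u_n}\ge F[u_n,u_m]-C(\alpha+\epsilon).
\]
Both quotients vanish if $n>CN$, and the rows of $B$ are bounded. So the far
pairs contribute at least $-C(\alpha+\epsilon)N$ to (\ref{identity}). For near
pairs $F[u_n,u_m]=w(e_n)+o(1)$, and Lemma 1(ii) applies. Together with
(\ref{small}) this gives
\[
\Pi\le\Psi''+N\Big(\sigma^2\!\int\! w+C\alpha+C\epsilon+o(1)\Big).
\]

Let $Z_N$ be the left side of (\ref{force}) minus $2\Psi''$, divided by $N$. We
have shown that $\limsup Z_N\le2\sigma^2\int w+C\alpha$ for almost every
$\lambda$. Also $Z_N\le C$ for all $N$, away from crossings. To see this, count
every pair as near and bound the last two terms of (\ref{identity}) by $CN$.
Fatou's lemma and (\ref{parts}) now give (\ref{vir1}). \done

\head{Stability of the curvatures.}
In general two functions can be very close and have quite different second
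derivatives. For energy levels this happens only on a negligible set, however
small the spacings are. The proof uses polynomial approximation and Bezout's
theorem, a method that we take from Yomdin (1987).

\head{Lemma 2.} {\em Let $E(\lambda)$ be one of the first $2N$ levels of a
subspace problem. Let $\tilde E(\lambda)$ be one of the first $2N$ levels of
another, or a constant. Outside a subset of $J$ of length $O(N^{-3})$, uniformly
in the subspaces,}
\[
|E-\tilde E|\le\exp(-N^{1/5})\quad\Longrightarrow\quad
|E'-\tilde E'|\le1,\quad |E''|\le1+2|\tilde E''| .
\]

\proof The operator $G(\lambda)=\exp(-H_W(\lambda)/N)$ is holomorphic, with norm
at most 1, in a complex neighbourhood of $J$ that is independent of $W$ and $N$
(Kato 1976, Theorem IX.2.6). At each of $d+1$ Chebyshev nodes of $J$ discard the
eigenvalues of $G$ below $e^{-d}$, and interpolate what is left by a polynomial
$G_d(\lambda)$ of degree $d$. By (\ref{crude}) at most $CNd$ eigenvalues remain at
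each node. Thus $G_d$ acts in a fixed space of dimension at most $CNd^2$, and it
is Hermitian for real $\lambda$. Moreover $\|G_d-G\|\le Ce^{-cd}$ in a smaller
fixed complex neighbourhood of $J$.

Let $\gamma=e^{-E/N}\ge c$, and let $\gamma_d$ be the eigenvalue of $G_d$ with the
same index. Then $|\gamma_d-\gamma|\le Ce^{-cd}$. For
$d\ge d_0=\lceil N^{1/5}\rceil$ and large $N$, $\gamma_d(\lambda)$ is an ordered
real root of a polynomial in $(\lambda,\gamma)$ of degree at most $CNd^3$.

We first show that, for fixed $N$, $\gamma_d'\to\gamma'$ and
$\gamma_d''\to\gamma''$ in measure on $J$. Near all but finitely many $\lambda$
the multiplicity of $\gamma$ is constant. There the Riesz projections converge
holomorphically. So the eigenvalues of $G_d$ close to $\gamma$ are those of a
Hermitian matrix $\gamma(\lambda)+S_d(\lambda)$, with $S_d\to0$ in $C^2$. The sum
of the $i$ lowest eigenvalues of $S_d$ is a minimum of functions whose $C^2$ norms
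are uniformly $o(1)$. Its first derivative is therefore $o(1)$, and its second
derivative, as a measure, is bounded above by $o(1)\,d\lambda$. Hence that measure
has total variation $o(1)$. Taking differences in $i$ proves the assertion.

Now let $g$ be the difference of two ordered roots of polynomials of degree at
most $D$, and let $\eta<1$. By elimination and Bezout's theorem (Basu {\em et al}
2006), each of the sets $\{|g|\le\eta,\ |g^{(i)}|>\eta^{1/2}\}$, $i=1,2$, consists
of finitely many points and at most $D^C$ intervals on which $g$ is analytic. By
the mean value theorem each interval has length at most $4\eta^{1/4}$.

Apply this to $\gamma_{d+1}-\gamma_d$, with $\eta=Ce^{-cd}$, and sum over
$d\ge d_0$. Outside a set of length $O(N^{-\infty})$, the first two derivatives of
$\gamma$ and $\gamma_{d_0}$ then differ by $O(\exp(-cN^{1/5}))$. The same holds
for $\tilde\gamma$. Apply the estimate once more, to
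$\gamma_{d_0}-\tilde\gamma_{d_0}$. Outside a set of the same order, wherever
$|E-\tilde E|\le\exp(-N^{1/5})$, the functions $\gamma$ and $\tilde\gamma$ agree
to $O(\exp(-cN^{1/5}))$ together with two derivatives. Since $E=-N\log\gamma$,
$\gamma\ge c$ and $|\gamma'|\le C$, the lemma follows. \done

We can now state the criterion used in both examples.

\head{Lemma 3.} {\em Let $|A'|\ge c$ on $J$. Suppose that for all $\lambda\in J$
the first $2N$ levels of $\Omega_\lambda$ agree, within $\exp(-N^{1/5})$, with the
ordered union of the levels of a subspace problem (the moving levels) and a list
of constants (the frozen levels). Suppose that, for some $\rho\le1$ and
$\theta\ge1/N$, the stretch $N<n\le\tau N$ always contains between $c\rho N$ and
$C\rho N$ frozen levels, that $|A'/A-V'/V|\le C\rho$, and that
\begin{equation}
\frac1N\int_{J_0}\sum\Big(\frac{|u''|}{N}+u'^{\,2}\Big)d\lambda\le\theta,
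\label{theta}
\end{equation}
where the sum is over the moving levels in the stretch. Then, for large $N$ and
after removing from $J_0$ a set of length $O(1/N)$, we have
$\av{v^2}\ge c\rho N^2$ and}
\[
\int\av{|k|}\,d\lambda\le C\frac{\theta}{\rho},\qquad
\int\av{|k^*-k|}^{1/2}d\lambda\le
C\Big(\frac\theta\rho+\frac{\theta^{3/2}}{\rho^2}\Big)^{1/2}.
\]

\proof Remove the exceptional sets of Lemma 2 for all $O(N^2)$ possible pairs of
levels. A true level matched with a frozen one then has $v_n=x_nA'/A+O(1)$ and
$K_n=O(N)$. This gives the lower bound on $\av{v^2}$. A level matched with a
moving one has $|v_n|\le CN(|u'|+\rho)+C$ and $|K_n|\le CN(1+|u''|)$. Therefore
\[
\int\av{|K|}\,d\lambda\le C\theta N^2,\qquad
\int\av{|v|}\,d\lambda\le C(\theta^{1/2}+\rho)N .
\]
The first of these bounds $\av{|k|}$. Since $|v_n|\le CN$, equation (\ref{inv})
gives $\av{|k^*-k|}\le C\av{|v|}\av{|K|}/(\rho^2N^3)$. The Cauchy-Schwarz
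inequality completes the proof. \done

If the perimeter term of Weyl's formula is included in the unfolding, $v_n$
changes by $O(\sqrt N)$ and $K_n$ becomes $K_n(1+O(N^{-1/2}))+O(\sqrt N)$. Neither
Lemma 3 nor the theorems below are affected.

\section{Level curvatures in ergodic billiards}

We begin with a bound that holds whatever the type of the dynamics. Here
$\sigma^2$ refers to the whole phase space.

\head{Theorem 1.} {\em Let $\Omega_\lambda$ be piecewise smooth, with periodic
orbits of measure zero for almost every $\lambda$. For every smooth $\varphi\ge0$
supported in the interior of $J$,
\begin{equation}
\limsup_{N\to\infty}\int\varphi\,\frac{\av{|K|}}{\av{n^2}}\,d\lambda
\le2\int\varphi\,\sigma^2d\lambda .
\label{bound}
\end{equation}
In particular, if almost all the billiards are ergodic, then
$\int_{J_0}\av{|K|}d\lambda=o(N^2)$.}

\proof Use Proposition 1 with $W_N=H^1_0(\Omega)$ and $\alpha=0$. Since
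$K_n=x_n(u_n''+u_n'^{\,2})$ and $x_n/n\to1$, we have
$|K_n|=n|u_n''|(1+o(1))+O(N)$. Divide the stretch into short stretches on which
$n^2$ is nearly constant. On each of them apply (\ref{vir1}), and let $\int w$
decrease to $\tau_1-\tau_0$. \done

Our main result is that the velocity variance of an ergodic billiard can be much
larger than its mean curvature.

\head{Theorem 2.} {\em There is a family of bounded connected tables
$\Omega_\lambda$ with the following properties. Each table has finite perimeter
and no symmetry. It has countably many smooth walls, all dispersing with curvature
bounded below, and its flow is ergodic. The parameter changes the radius of one
circular obstacle. As $N\to\infty$,
\[
\av{|k|}\to0\quad\mbox{and}\quad\av{|k^*|}\to0\quad\mbox{in measure},
\]
and the same is true after any $C^2$ change of parameter with $\mu'\ne0$.}

\medskip
Thus the curvature distribution tends to $\delta(k)$. Even the algebraic tail,
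which was believed to be the universal part, carries no weight in the limit.

\proof {\em The table.} Let $c_1=0$ and $c_{j+1}=c_j+j^{-3/2}$. On $[c_j,c_{j+1}]$
put $y(q_1)=t+j^{3/2}t^2$, where $t$ is the distance from $q_1$ to the nearer end.
Room $j$ is the set $c_j<q_1<c_{j+1}$, $|q_2|<y(q_1)$. It has area
$\frac23j^{-3}$, four dispersing walls and no cusps, and it touches room $j-1$ at
the corner $(c_j,0)$. From room 1 remove a small disc centred off the axis. Let
$X$ be radial near its rim and vanish outside a small neighbourhood of it. Then
$A'\ne0$.

To open door $j\ge2$ with width $\varepsilon_j\le j^{-3}$, round off the minimum
of $y$ on $|q_1-c_j|<\varepsilon_j$. The new profile is taken smooth, positive,
not below the old one, and with $y''\ge2$. This changes the table only within
$C\varepsilon_j$ of $(c_j,0)$. Let $T_j$ consist of rooms $1,\dots,j$ with the
doors between them open, and let $\Omega$ be the table with all doors open. The
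geometric assertions are clear, since $|y'|\le2$ and $\sum j^{-3/2}<\infty$.

A connected table with finitely many smooth strictly dispersing walls and no cusps
is ergodic (Sinai 1970, Bunimovich and Sinai 1973; for corners see also De Simoi
and T\'oth 2014). This applies to each $T_j(\lambda)$. We choose the widths one
after another. Each step below imposes only upper bounds on widths not yet chosen,
and each width receives finitely many such bounds. We may assume that $j$ is
large.

{\em The moving levels.} Suppose $T_{j-1}$ is fixed. Apply Proposition 1 with the
classical billiard $T_{j-1}(\lambda)$, so that $V$ is its area and $\sigma=0$. Take
$W_N=H^1_0(T_j)$, with any widths $\varepsilon_j$ that tend to zero as
$N\to\infty$. Property (B) holds because a compact set of regular orbit segments
stays away from the corner $(c_j,0)$. The table $T_j$ contains $T_{j-1}$ and is
contained in a fixed open set whose area is larger by $O(j^{-3})$. Domain
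monotonicity and Weyl's law therefore give (A) with $\alpha=O(j^{-3})$.

It follows that there are $N_j$ and $\bar\varepsilon_j>0$, depending only on
$T_{j-1}$, such that the levels of $T_j$ satisfy
\begin{equation}
\frac1N\int_{J_0}\sum_{N/2<n\le2N}\Big(\frac{|u_n''|}{N}+u_n'^{\,2}\Big)d\lambda
\le Cj^{-3}
\label{rooms}
\end{equation}
whenever $N\ge N_j$ and $\varepsilon_j\le\bar\varepsilon_j$. Otherwise a sequence
of violations with $N\to\infty$ and $\varepsilon_j\to0$ would contradict
Proposition 1. The constant $C$ does not depend on $j$ or on the earlier doors. We
require $\varepsilon_j\le\bar\varepsilon_j$, $N_j\ge e^j$ and $N_j>N_{j-1}$.

{\em The frozen levels.} These are the levels of the closed rooms $i>j$, which do
not depend on $\lambda$. Their total area is of order $j^{-2}$. Enlarge $N_j$ so
that Weyl's law holds with relative error $O(j^{-3})$ for these rooms and for the
two sets that bracket $T_j$. For $N\ge N_j$, the stretch of the combined list then
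contains between $cj^{-2}N$ and $Cj^{-2}N$ frozen levels, and its moving levels
occur in (\ref{rooms}). Also $A'=V'$ and $A-V=O(j^{-2})$.

Once $\varepsilon_j$ is chosen, $N_{j+1}$ is determined. As
$\sup_{i>j}\varepsilon_i\to0$, the later doors shrink to a countable compact set,
which has zero capacity. A weak $H^1$ limit of functions satisfying the Dirichlet
condition in $\Omega$ then satisfies it in the table with these doors closed.
Hence each level of $\Omega_\lambda$ converges to the corresponding level of the
combined list (compare Rauch and Taylor 1975). The convergence is uniform in
$\lambda$ by (\ref{crude}). We take all later doors so narrow that the first
$2N_{j+1}$ levels agree within $\exp(-N_{j+1}^{1/5})$.

{\em The collapse.} For $N_j\le N<N_{j+1}$, Lemma 3 now applies with $\rho=j^{-2}$
and $\theta=Cj^{-3}$. Outside a set of length $O(1/N)$ it gives
\[
\av{v^2}\ge\frac{cN^2}{\log^2N},\qquad
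\int\av{|k|}\,d\lambda\le\frac Cj,\qquad
\int\av{|k^*-k|}^{1/2}d\lambda\le\frac{C}{j^{1/4}} .
\]
Since $j\to\infty$ with $N$, both limits follow. The correction in (\ref{repar})
has mean modulus $O(N^{-1}\log N)$, and $k^*$ is invariant.

{\em Ergodicity.} We use an approximation argument of the kind introduced by
Zemlyakov and Katok (1975). Let $a_1,a_2,\dots$ be functions bounded by 1 that span
a dense subspace of $C(\overline{\cal D}_1\times S^1)$. In $T_j(\lambda)$ consider
the $L^1$ distance between the time average of $a_i$ over $[0,2^m]$ and its phase
space mean. This distance is continuous in $\lambda$ and decreases to zero as
$m\to\infty$. By Dini's theorem there is a time $t_j\ge j$ at which it is at most
$1/j$ for all $i\le j$ and all $\lambda\in J$.

The initial points whose orbits come within $C\varepsilon_{j+1}$ of $(c_{j+1},0)$
before time $t_j$ have measure $O(\varepsilon_{j+1}t_j)$, by the flux formula. We
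make this smaller than $1/j$. All other orbits of $T_j$ are orbits of $\Omega$ up
to time $t_j$, and $\Omega\setminus T_j$ has area $O(j^{-2})$. So the flow in
$\Omega_\lambda$ is defined almost everywhere and preserves the Liouville measure,
and the average of $a_i$ over $[0,t_j]$ is within $O(1/j)$ of a constant in $L^1$.
By the ergodic theorem every infinite time average is constant. \done

The billiard is also unstable in the usual sense. If $\kappa>0$ is a lower bound
for the curvature of the walls, a diverging wave front expands by at least
$1+2\kappa t$ during a free flight of length $t$. The flights are bounded, so the
expansion is exponential in time.

\section{Level curvatures in billiards with mixed dynamics}

We consider the odd states of the mushroom billiard of Bunimovich (2001).
Equivalently, $\Omega_\lambda$ is the unit quarter disc in the first quadrant (the
cap) with a rectangular stem of width $r\in(0,1)$ attached below it along
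$0<q_1<r$. The parameter is the length of the stem, up to an additive constant,
and $X$ vanishes near the cap. Orbits in the cap with $|q\times p|\ge r|p|$ never
enter the stem and are integrable. Bunimovich proved that the remainder
$\Gamma_\lambda$ is a single ergodic component. This is the clearest setting for
(\ref{mixed}), since the separation into regular and chaotic eigenstates is a
theorem for almost every stem length (Gomes 2018).

\head{Theorem 3.} {\em For every $r\in(0,1)$, and on every compact interval of
positive stem lengths, $\av{|k|}\to0$ and $\av{|k^*|}\to0$ in measure. The same is
true after any $C^2$ change of parameter with $\mu'\ne0$.}

\medskip
Formula (\ref{mixed}) would put the weight $\rho_2(1-1/\sqrt2)$ on $|k|>1$. The
true limiting weight is zero.

\proof It suffices to treat a short interval. We have $V=A-A_1$, where
$A_1=\rho_1A$ does not depend on $\lambda$. Thus $V'=A'=r$. Since $Y$ vanishes on
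the cap, the observable (\ref{symbol}) has mean zero on $\Gamma_\lambda$, and
ergodicity gives $\sigma=0$.

Fix a small $\eta>0$. Following Gomes (2018, section 2), take the quarter disc
modes $J_{2m}(\kappa|q|)\sin2m\vartheta$, where $\vartheta$ is the polar angle and
\[
J_{2m}(\kappa)=0,\qquad 2m\ge(r+\eta)\kappa,\qquad N^{1/4}\le\kappa\le N .
\]
Multiply them by a smooth radial cutoff that vanishes for $|q|\le r+\eta/4$ and
equals 1 for $|q|\ge r+\eta/2$, and normalize. The Bessel functions are
exponentially small in $\kappa$ where the cutoff differs from 1. So the resulting
functions lie in the domain of the Dirichlet Laplacian for every $\lambda$, and
they are orthonormal eigenfunctions up to errors $O(\exp(-c_\eta N^{1/4}))$. By
the uniform asymptotics of Bessel zeros, the number with $\kappa^2\le E$ is
$(A_1-O(\eta))E/4\pi+o(N)$ when $E$ is of order $N$.

Let $R_N$ be their span, and let $W_N$ be the set of functions in $H^1_0(\Omega)$
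that are orthogonal to $R_N$ in $L^2$. The Laplacian is block diagonal with
respect to $R_N\oplus R_N^\perp$, up to an operator of norm
$O(\exp(-c_\eta N^{1/4}))$. For large $N$ its levels therefore agree within
$\exp(-N^{1/5})$ with those of the two blocks. The first block does not depend on
$\lambda$ and supplies the frozen levels. The second is the subspace problem
$W_N$, with ${\cal D}_0$ a disc in the stem. Subtracting the frozen levels from
Weyl's law gives (A) with $\alpha=O(\eta)$.

To check (B), let $z$ range over a compact set of regular points over
$\Gamma_\lambda$. Either $g_z$ is centred away from the supports of the cut-off
modes, or it is centred in the cap with $|q\times p|<r|p|$. In the second case its
ratio of angular momentum to wave number is separated from that of every mode. In
both cases its overlap with each mode is $O(h^\infty)$. The overlaps remain
$O(h^\infty)$ for bounded times, because the modes are approximate eigenfunctions.
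There are polynomially many modes, of polynomially bounded energy, so the
projection of $\beta(t)$ on $R_N$ is $O(h^\infty)$ in $H^1$. Subtracting it proves
(B).

For small $\eta$ the stretch contains between $cN$ and $CN$ frozen levels, and its
moving levels have indices between $cN$ and $2N$. Proposition 1 gives
(\ref{theta}) with $\theta=C\eta$ for large $N$. All these constants are
independent of $\eta$. Apply Lemma 3 with $\rho=1$, and let $N\to\infty$ and then
$\eta\to0$. Since $\av{v^2}\ge cN^2$ outside the exceptional set, the correction in
(\ref{repar}) is negligible. \done

Theorem 1 also restricts mixed billiards in general. The uniform condensation of
eigenstates assumed in deriving (\ref{mixed}) says that $v_n/x_n=B_{nn}$ is
distributed like the time average of $b$. This gives
$\av{v^2}/\av{n^2}\to\sigma^2$.

\head{Corollary.} {\em In the setting of Theorem 1, suppose that for almost every
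$\lambda$ we have $\av{v^2}/\av{n^2}\to\sigma^2(\lambda)>0$ and the distribution of
$k$ converges to $P_\lambda$. Then, for almost every $\lambda$,}
\[
\int|k|\,P_\lambda(dk)\le\frac2\pi .
\]

\proof By Fatou's lemma and (\ref{bound}),
\[
\pi\int\varphi\sigma^2\int|k|\,P_\lambda(dk)\,d\lambda\le2\int\varphi\sigma^2d\lambda
\]
for every admissible $\varphi$. \done

Formula (\ref{mixed}) gives the value $\rho_2$ for this moment. It therefore
contradicts its own assumption on any interval where $\sigma>0$ and
$\rho_2>2/\pi\approx0.637$. The corollary applies to the strictly convex Robnik
billiards, because periodic orbits have measure zero in strictly convex analytic
tables (Safarov and Vassiliev 1997). For comparison, Li and Robnik quote
$\rho_2=0.83$ at $\lambda=0.175$.

\section{Discussion and conclusions}

Theorem 2 proves the assertion of Li and Robnik that ergodicity does not fix the
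semiclassical curvature distribution. It does so in a stronger form, since neither
a change of parameter nor the invariant definition (\ref{inv}) restores the random
matrix law. Theorem 3 replaces their formula for mixed systems, in the mushroom, by
the exact limit $\delta(k)$. The cause is the same in both cases. Some levels fail
to follow the change of area, and after unfolding they move at speeds of order
$N$. They dominate $\av{v^2}$, while at most parameter values they are too weakly
coupled to bend the other levels. The use of such levels in a flow with changing
area goes back to Hassell (2010) and Gomes (2018). The new ingredients are the
bound on the curvatures in Proposition 1 and its transfer by Lemma 2.

The results have three limitations. First, they hold in measure or on average over
$\lambda$, and say nothing about one prescribed shape. Second, the table of
Theorem 2 has infinitely many walls. For piecewise smooth ergodic families, such
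as the stadium, we have only the bound $o(N^2)$ of Theorem 1, whereas
semiclassical theory suggests the order $N^{3/2}$ for generic chaotic billiards
(Leboeuf and Sieber 1999). Third, the collapse concerns the curvature normalized by
$\av{v^2}$. The velocities in the ergodic example are far from Gaussian, which is
consistent with the proviso of Leboeuf and Sieber. Whether the chaotic levels in
either example follow (\ref{goe}) on a smaller scale of their own remains open.

\section*{References}
\begin{flushleft}
Basu S, Pollack R and Roy M-F 2006 {\em Algorithms in Real Algebraic Geometry}
2nd edn (Berlin: Springer)\\
Berry M V and Robnik M 1984 {\em J. Phys. A: Math. Gen.} {\bf 17} 2413\\
Bunimovich L A 2001 {\em Chaos} {\bf 11} 802\\
Bunimovich L A and Sinai Ya G 1973 {\em Math. USSR Sbornik} {\bf 19} 407\\
De Simoi J and T\'oth I P 2014 {\em Ann. Henri Poincar\'e} {\bf 15} 1223,
arXiv:1212.6897\\
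Erg\"un G and Fyodorov Y V 2003 {\em Phys. Rev.} {\bf E68} 046124,
cond-mat/0303355\\
Fyodorov Y V and Sommers H-J 1995 {\em Z. Phys.} {\bf B99} 123\\
Gaspard P, Rice S A, Mikeska H J and Nakamura K 1990 {\em Phys. Rev.}
{\bf A42} 4015\\
Gomes S P 2018 {\em Nonlinearity} {\bf 31} 4108, arXiv:1504.07332\\
Hassell A 2010 {\em Ann. Math.} {\bf 171} 605\\
Kato T 1976 {\em Perturbation Theory for Linear Operators} 2nd edn
(Berlin: Springer)\\
Lakshminarayan A, Cerruti N R and Tomsovic S 1999 {\em Phys. Rev.} {\bf E60} 3992,
chao-dyn/9906009\\
Leboeuf P and Sieber M 1999 {\em Phys. Rev.} {\bf E60} 3969, cond-mat/9905015\\
Li Baowen and Robnik M 1996 {\em J. Phys. A: Math. Gen.} {\bf 29} 4387,
chao-dyn/9510016\\
Pechukas P 1983 {\em Phys. Rev. Lett.} {\bf 51} 943\\
Percival I C 1973 {\em J. Phys. B: Atom. Molec. Phys.} {\bf 6} L229\\
Ralston J 1982 in {\em Studies in Partial Differential Equations},
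MAA Stud. Math. {\bf 23} p206\\
Rauch J and Taylor M 1975 {\em J. Funct. Anal.} {\bf 18} 27\\
Safarov Yu and Vassiliev D 1997 {\em The Asymptotic Distribution of Eigenvalues of
Partial Differential Operators} (Providence: AMS)\\
Sieber M, Primack H, Smilansky U, Ussishkin I and Schanz H 1995
{\em J. Phys. A: Math. Gen.} {\bf 28} 5041, chao-dyn/9502015\\
Sinai Ya G 1970 {\em Russ. Math. Surveys} {\bf 25} 137\\
Vaaler J D 1985 {\em Bull. Amer. Math. Soc.} {\bf 12} 183\\
von Oppen F 1994 {\em Phys. Rev. Lett.} {\bf 73} 798\\
von Oppen F 1995 {\em Phys. Rev.} {\bf E51} 2647\\
Yomdin Y 1987 {\em Israel J. Math.} {\bf 57} 285\\
Yukawa T 1985 {\em Phys. Rev. Lett.} {\bf 54} 1883\\
Zakrzewski J and Delande D 1993 {\em Phys. Rev.} {\bf E47} 1650\\
Zelditch S and Zworski M 1996 {\em Commun. Math. Phys.} {\bf 175} 673\\
Zemlyakov A N and Katok A B 1975 {\em Math. Notes} {\bf 18} 760
\end{flushleft}

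\end{document}
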